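\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\Z/p}
\newcommand{\modn}{\mathcal{N}_g^k}
\newcommand{\hiper}{\mathbb{H}^2}
\newcommand{\Far}{\widehat{H}}

\DeclareMathOperator{\pdiff}{PDiff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\per}{p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The $p$-period of non-orientable pure mapping class groups]
{A short computation of the $p$-period of pure mapping class groups of
non-orientable surfaces}
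\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Colin, Jim\'enez Rolland and Xicot\'encatl proved that the pure mapping class
group of a closed non-orientable surface with at least one marked point has
$p$-period $4$ at every odd prime $p$ for which it has $p$-torsion. We give a
short proof. The group acts on a circle, and one Gysin sequence yields both the
periodicity and the upper bound, for any number of marked points. For the lower
bound, we lift a reflection of a sphere with crosscaps to show that every
element of order $p$ lies in a dihedral group of order $2p$.
\end{abstract}

\maketitle

\section{Introduction}

For a group $\Gamma$ of finite virtual cohomological dimension ($\vcd$), write
$\Far^*(\Gamma;M)_{(p)}$ for the $p$-primary part of its Farrell cohomology. One
says that $\Gamma$ is {\it $p$-periodic} when, for some $d>0$, there are
isomorphisms
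\begin{equation}\label{Eqn:Period}
\Far^i(\Gamma;M)_{(p)}\cong \Far^{i+d}(\Gamma;M)_{(p)}\qquad (i\geqslant 0)
\end{equation}
natural in the $\Gamma$-module $M$. The smallest such $d$ is the
{\it $p$-period} $\per(\Gamma)$.

Throughout, $N_g$ is the closed connected non-orientable surface of genus $g$,
and $\pdiff(N_g;k)$ consists of its diffeomorphisms fixing each of $k$ marked
points $z_1,\dots,z_k$. The {\it pure mapping class group} is
$\modn=\pi_0\pdiff(N_g;k)$, written $\mathcal N_g$ when $k=0$. As usual,
homeomorphisms may be used in place of diffeomorphisms in this definition. The
group $\modn$ has finite $\vcd$ \cite[Theorem 6.9]{Iv87}.

Periodicity was first studied for orientable surfaces. The closed case was
treated by Y.~Xia \cite{Xia92} and by H.~Glover, G.~Mislin and Y.~Xia
\cite{GMX92}, and Q.~Lu \cite{Lu01} found that the period is $2$ in the presence
of marked points. G.~Hope and U.~Tillmann \cite{HT09} decided when
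$\mathcal N_g$ is $p$-periodic, and asked about its period and about marked
points. For marked points and odd primes the answer is due to N.~Colin,
R.~Jim\'enez Rolland and M.~A.~Xicot\'encatl \cite[Theorems 1 and 2]{CJX}. The
purpose of this note is to give a simpler proof of their result.

\begin{mainthm}[Colin--Jim\'enez Rolland--Xicot\'encatl]\label{Thm:Main}
Suppose that $\modn$ has an element of odd prime order $p$, where $g\geqslant 2$
and $k\geqslant 1$. Then $\modn$ is $p$-periodic and $\per(\modn)=4$.
\end{mainthm}

The only earlier proof we know is that of \cite{CJX}, which has three parts.
Periodicity is deduced from Lu's theorem through the orientable double cover.
The upper bound uses the Yagita invariant, the homotopy type of the
diffeomorphism group, the cohomology of $BSO(3)$ and an induction along the
Birman sequence. The lower bound uses a period formula from \cite{GMX92}, an
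explicit automorphism of a non-Euclidean crystallographic group, and Macbeath's
theorem on realizing such automorphisms.

None of these tools is needed here. We keep only the finiteness of the $\vcd$
and Nielsen realization for cyclic groups, and everything else is textbook
material. The first two parts are replaced by the Gysin sequence of an action on
the circle. The third is replaced by the next statement, whose proof consists in
lifting a reflection.

\begin{mainthm}\label{Thm:Dihedral}
For $g\geqslant 3$ and $k\geqslant 0$, every element of $\modn$ of odd prime
order $p$ lies in a dihedral subgroup of order $2p$.
\end{mainthm}

As no marked point is required, we also recover the lower bound for closed
surfaces which, together with \cite[Theorem 1.1]{HT09}, gives
\cite[Corollary 3]{CJX}.

\begin{maincor}\label{Cor:Closed}
Let $g\geqslant 3$ and let $p$ be an odd prime. If $\mathcal N_g$ is
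$p$-periodic and has $p$-torsion, then $\per(\mathcal N_g)$ is a multiple of $4$.
\end{maincor}

Several of the ideas have precedents. Bounding the period with a characteristic
class attached to a marked point is Lu's idea, adapted in \cite{CJX}. The action
on the circle is Nielsen's; see \cite{JJR} for its Euler class in the orientable
case, and \cite{SW00} for related actions on the line. Our use of the Gysin
sequence follows the classical argument for finite groups acting freely on
spheres. The strategy of conjugating an element of order $p$ to its inverse
comes from \cite[Theorem 4.2]{CJX}, and Theorem \ref{Thm:Dihedral} adds that an
involution does this. In genus $g=p$, dihedral normalizers were found by Colin
\cite{Colin}, and extensions of cyclic actions on non-orientable surfaces are
studied in \cite{BCC13}. Reflections of surfaces with crosscaps are a familiar
source of involutions; see for instance \cite{Sze06}.

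\bigskip

\noindent
{\bf Outline.} Section \ref{Sec:Order p} describes the quotient of $N_g$ by an
element of order $p$ and disposes of genus $2$. Section \ref{Sec:Upper}
establishes \eqref{Eqn:Period} with $d=4$. Section \ref{Sec:Lower} derives the
lower bound from Theorem \ref{Thm:Dihedral}, and then proves that theorem. From
now on, $p$ is an odd prime.

\section{Mapping classes of order $p$}\label{Sec:Order p}

We use the cyclic case of the Nielsen realization theorem for non-orientable
surfaces \cite[Theorem 5.2]{CX}, in the following form.

\begin{thm}[{\bf Nielsen realization}]\label{Thm:Nielsen}
If $g+k\geqslant 3$, each element of finite order in $\modn$ has a
representative of the same order in $\pdiff(N_g;k)$.
\end{thm}

The next two lemmas record standard consequences.

\begin{lem}\label{Lem:Quotient}
Let $f\in\pdiff(N_g;k)$ have order $p$. Then its fixed set $F$ is finite,
$Q=N_g/\langle f\rangle$ is a closed non-orientable surface, and the projection
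$q:N_g\to Q$ restricts to a regular covering $N_g\setminus F\to Q\setminus q(F)$
with deck group $\langle f\rangle$.
\end{lem}

\begin{proof}
Average a Riemannian metric to make $f$ an isometry. Near a fixed point, the
exponential map conjugates $f$ to an element of $O(2)$ of order $p$, which is a
rotation because $p$ is odd. So $F$ is finite and $q$ is modelled on
$z\mapsto z^p$ at its points. Elsewhere $\langle f\rangle$ acts freely, because
$p$ is prime. An orientation of $Q$ would pull back to $N_g\setminus F$, which
is non-orientable.
\end{proof}

\begin{lem}\label{Lem:Genus two}
For $k\geqslant 1$, the group $\mathcal N_2^k$ has no element of order $p$.
\end{lem}

\begin{proof}
Otherwise, realize such an element by $f$ of order $p$. In the notation above,
$0=\chi(N_2)=p\,\chi(Q)-(p-1)|F|$ and $|F|\geqslant 1$. Hence $\chi(Q)>0$, and
so $\chi(Q)=1$ as $Q$ is non-orientable. Then $p-1$ divides $p$, which is
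impossible.
\end{proof}

\section{Periodicity and an upper bound for the $p$-period}\label{Sec:Upper}

We begin by recalling Nielsen's action on the circle at infinity. It rests on
the fact that a quasi-isometry of $\hiper$ induces a homeomorphism of
$\partial\hiper=S^1$, compatibly with composition, and that maps at bounded
distance from each other induce the same homeomorphism
\cite[Theorem III.H.3.9]{BH99}.

\begin{lem}\label{Lem:Circle}
For $g\geqslant 3$ and $k\geqslant 1$, there is a homomorphism
$\rho:\modn\to\Homeo(S^1)$ with torsion-free kernel.
\end{lem}

\begin{proof}
Choose a hyperbolic metric on the closed surface $N_g$, and a point $\tilde z$
over $z_1$ in the universal cover $\hiper$. Each $f\in\pdiff(N_g;k)$ has a
unique lift $\tilde f$ fixing $\tilde z$. By compactness of $N_g$, this lift is
bi-Lipschitz, and an isotopy fixing $z_1$ changes it by a bounded distance. So
the boundary map of $\tilde f$ depends only on $[f]$, and defines a homomorphism
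$\rho$. Any two hyperbolic metrics on $N_g$ are bi-Lipschitz equivalent, so
changing the metric conjugates $\rho$ and does not change its kernel.

Let $\alpha\neq 1$ have finite order, and represent it by $f$ of finite order
(Theorem \ref{Thm:Nielsen}). We may use an $f$-invariant hyperbolic metric,
namely the unique one conformal to an averaged Riemannian metric. Then
$\tilde f$ is a non-trivial isometry of $\hiper$, so it moves some point of
$S^1$. Thus $\rho(\alpha)\neq 1$.
\end{proof}

This action is all that we need to know about $\modn$ in this section. We use
the following properties of Farrell cohomology \cite[Section X.3]{Brown}. The
groups $\Far^i(\Gamma;M)$ are torsion groups, they fit into the usual long exact
sequences, they equal $H^i(\Gamma;M)$ for $i>\vcd\Gamma$, and they vanish when
$M$ is induced from a torsion-free subgroup of finite index.

\begin{prop}\label{Prop:Gysin}
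If $\Gamma$ has finite $\vcd$ and some homomorphism
$\rho:\Gamma\to\Homeo(S^1)$ has torsion-free kernel, then \eqref{Eqn:Period}
holds with $d=4$.
\end{prop}

\begin{proof}
Put $n=\vcd\Gamma$ and fix a torsion-free subgroup $\Delta\leqslant\Gamma$ of
finite index. Let $E$ be the group of pairs $(\alpha,u)$, where
$\alpha\in\Gamma$ and $u\in\Homeo(\R)$ is a lift of $\rho(\alpha)$ along
$\R\to\R/\Z=S^1$. There is an extension
$$1\longrightarrow Z\longrightarrow E\longrightarrow\Gamma\longrightarrow 1,$$
where $Z$ is the infinite cyclic group of integer translations. Conjugation
makes $Z$ a $\Gamma$-module on which each element acts by $\pm1$, so
$Z\otimes Z$ is the trivial module $\Z$.

The pairs with $u$ increasing form a subgroup $E^+$ of index at most $2$, and
$E^+$ is torsion-free. Indeed, an increasing homeomorphism of $\R$ of finite
order is the identity. So if $(\alpha,u)\in E^+$ has finite order, then $u=1$,
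and $\alpha$ is an element of finite order in $\ker\rho$, that is, $\alpha=1$.
The preimage of $\Delta$ in $E^+$ has finite index and cohomological dimension
at most $n+1$. By Serre's theorem \cite[Theorem VIII.3.1]{Brown}, the
cohomological dimension of a torsion-free group equals that of its subgroups of
finite index, so $\cd E^+\leqslant n+1$. The transfer now shows that
$H^j(E;-)$ is annihilated by $2$ for $j>n+1$.

Let $M$ be a $\Gamma$-module. The Hochschild--Serre spectral sequence of the
extension with coefficients in $M\otimes Z$ has only two rows, because
$$H^0(Z;M\otimes Z)=M\otimes Z,\qquad
H^1(Z;M\otimes Z)=\Hom(Z,M\otimes Z)\cong M,$$
and the higher groups vanish. It therefore reduces to the Gysin sequence
$$H^{i+1}(E;M\otimes Z)\to H^i(\Gamma;M)\xrightarrow{\,d_2\,}
H^{i+2}(\Gamma;M\otimes Z)\to H^{i+2}(E;M\otimes Z).$$
For $i>n$ the outer terms are annihilated by $2$, so $d_2$ is an isomorphism on
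$p$-primary parts. Applying this to $M$ and then to $M\otimes Z$ gives natural
isomorphisms $\Far^i(\Gamma;M)_{(p)}\cong\Far^{i+4}(\Gamma;M)_{(p)}$ for all
$i>n$.

The lower degrees follow by dimension shifting. If $\Omega M$ is the kernel of
the surjection $\Z\Gamma\otimes_{\Z\Delta}M\to M$, then
$\Far^i(\Gamma;M)\cong\Far^{i+1}(\Gamma;\Omega M)$ naturally for every $i$. So
the assertion in degree $i+1$ implies the assertion in degree $i$.
\end{proof}

Lemma \ref{Lem:Circle} and Proposition \ref{Prop:Gysin} together give the result
of this section.

\begin{thm}[{\bf Periodicity and upper bound}]\label{Thm:Upper}
For $g\geqslant 3$ and $k\geqslant 1$, the group $\modn$ is $p$-periodic and
$\per(\modn)\leqslant 4$. \qed
\end{thm}

\begin{rmk}
If $\rho$ preserves the orientation of the circle, then $Z$ is a trivial module
and one application of $d_2$ suffices. This accounts for the period $2$ that Lu
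found for orientable surfaces.
\end{rmk}

\section{A lower bound from dihedral subgroups}\label{Sec:Lower}

We first finish the computation of the period, leaving the proof of Theorem
\ref{Thm:Dihedral} to the end of the section.

\begin{thm}[{\bf Lower bound}]\label{Thm:Lower}
Let $g\geqslant 3$ and $k\geqslant 0$. If $\modn$ has $p$-torsion and is
$p$-periodic, then $4$ divides $\per(\modn)$.
\end{thm}

\begin{proof}
Write $\Gamma=\modn$. By Theorem \ref{Thm:Dihedral} it contains a dihedral group
$D=\Zp\rtimes\Z/2$. Take $M=\Coind_D^\Gamma\Z$. For $i>\vcd\Gamma$, Shapiro's
lemma and the transfer give
$$\Far^i(\Gamma;M)_{(p)}\cong H^i(D;\Z)_{(p)}\cong H^i(\Zp;\Z)^{\Z/2}.$$
Now $H^*(\Zp;\Z)=\Z[v]/(pv)$ with $v$ in degree $2$, and inversion sends $v$ to
$-v$. So the displayed group is non-zero exactly when $4$ divides $i$. Taking
$i$ to be a large multiple of $4$ in \eqref{Eqn:Period} shows that $4$ divides
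$d$.
\end{proof}

The case $k=0$ is Corollary \ref{Cor:Closed}.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Lemma \ref{Lem:Genus two} forces $g\geqslant 3$. The group is then $p$-periodic
with period at most $4$ by Theorem \ref{Thm:Upper}, and the period is a multiple
of $4$ by Theorem \ref{Thm:Lower}.
\end{proof}

It remains to construct the dihedral subgroups. The point is that a
non-orientable surface, with any number of punctures, has a reflection that
reverses every homology class.

\begin{lem}\label{Lem:Reflection}
Let $Q$ be a closed connected non-orientable surface and $B\subset Q$ a finite
set. There is an involution $r$ of $Q$ that fixes $B$ pointwise, fixes some
point $y\notin B$, and acts as $-1$ on $H_1(Q\setminus B;\Z)$.
\end{lem}

\begin{proof}
By the classification of surfaces, we may take $Q$ to be the Riemann sphere with
crosscaps at $1,\dots,h$, and $B=\{-1,\dots,-t\}$, where $h\geqslant 1$ and
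$t\geqslant 0$. Explicitly, for $j=1,\dots,h$ we remove the disc $|z-j|<1/3$ and
identify $j+w$ with $j-w$ for $|w|=1/3$. Complex conjugation respects these
identifications, so it induces an involution $r$ of $Q$ fixing $B$ pointwise and
fixing $y=0$.

Since $Q\setminus B$ is a planar surface with $h$ M\"obius bands attached, its
first homology is generated by small round circles centred at the points of $B$
and by the cores $c_j(\tau)=j+\frac13e^{i\tau}$, $0\leqslant\tau\leqslant\pi$,
of the crosscaps. The map $r$ takes each of these loops to itself with the
direction reversed. This is clear for the circles, and for the cores we have
$r(c_j(\tau))=j+\frac13e^{-i\tau}\sim j-\frac13e^{-i\tau}=c_j(\pi-\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Dihedral}]
Let $\alpha\in\modn$ have order $p$, and represent it by $f$ of order $p$
(Theorem \ref{Thm:Nielsen}). Take $F$ and $q:N_g\to Q$ from Lemma
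\ref{Lem:Quotient}, put $B=q(F)$, and take $r$ and $y$ from Lemma
\ref{Lem:Reflection}. Choose $x\in q^{-1}(y)$.

The covering $N_g\setminus F\to Q\setminus B$ has a surjective monodromy
homomorphism $\theta:\pi_1(Q\setminus B,y)\to\Zp$: the lift of a loop $\gamma$
starting at $x$ ends at $f^{\theta(\gamma)}(x)$. As $\theta$ factors through
$H_1(Q\setminus B;\Z)$, we have $\theta\circ r_*=-\theta$. Hence $r_*$ preserves
$\ker\theta$, and $r$ lifts to a self-map $s$ of $N_g\setminus F$ with $s(x)=x$.
The map $s^2$ covers the identity and fixes $x$, so $s^2=1$.

Choose $\gamma$ with $\theta(\gamma)=1$. Applying $s$ to its lift from $x$ to
$f(x)$ gives the lift of $r\circ\gamma$ starting at $x$, and this ends at
$f^{-1}(x)$ because $\theta(r\circ\gamma)=-1$. Thus the deck transformations
$sfs$ and $f^{-1}$ agree at $x$, and so $sfs=f^{-1}$.

Extend $s$ by the identity on $F$. The extension is continuous, because $r$
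fixes each $b\in B$ and the preimages of the neighbourhoods of $b$ form a
neighbourhood basis of the single point $q^{-1}(b)$. The marked points lie in
$F$, so $s$ defines a class $\beta\in\modn$. It satisfies $\beta^2=1$ and
$\beta\alpha\beta^{-1}=\alpha^{-1}\neq\alpha$. Therefore
$\langle\alpha,\beta\rangle$ is dihedral of order $2p$.
\end{proof}

\end{document}
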